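\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sub}{\subseteq}
\newcommand{\pten}{\widehat{\otimes}_\pi}
\newcommand{\iten}{\widehat{\otimes}_\varepsilon}
\def\epsilon{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{rem}[theo]{Remark}
\newtheorem{problem}[theo]{Problem}
\numberwithin{equation}{section}

\title{The Daugavet property is not preserved by tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Banach space has the Daugavet property if $\|I+T\|=1+\|T\|$ for every rank-one operator $T$ on it. Werner asked in 2001 whether the projective and the injective tensor products of two such spaces have this property. We answer both questions in the negative, and we show that the obstruction is isomorphic. There are separable spaces $X$ and $Y$ with the Daugavet property such that, for every infinite-dimensional Banach space~$Z$, the property fails in $X\pten Z$ if $Z^*$ has finite cotype, and it fails in $Y\iten Z$ if $Z$ has finite cotype. An explicit counterexample is $(L^1/\R\mathbf{1})\iten L^1$. We also find spaces with the Daugavet property whose projective square has a point of Fr\'echet differentiability, or whose injective square has a strongly exposed point in its unit ball.
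\end{abstract}

\maketitle

\section{Introduction}

A basic question about any property of Banach spaces is whether it passes to spaces of vector-valued functions and, more generally, to tensor products. We consider this question for the following property, whose systematic study began in~\cite{kssw}.

\begin{defi}
A Banach space $E$ has the Daugavet property if the equality $\|I+T\|=1+\|T\|$ holds for every rank-one operator $T:E\to E$.
\end{defi}

The standard examples are $C[0,1]$ and $L^1[0,1]$. In fact, $C[0,1]\iten Z$ and the Lebesgue-Bochner space $L^1[0,1]\pten Z$ have the Daugavet property for every non-zero Banach space~$Z$, see~\cite{wer}. In general one good factor is not enough. Kadets, Kalton and Werner~\cite{kkw} gave counterexamples for both tensor norms in which the other factor is finite-dimensional, and Langemets, Lima and Rueda Zoca~\cite{llr} obtained related ones for octahedral norms. For two good factors there are positive results, such as the following one from~\cite{rtv}.

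\begin{theo}[Rueda Zoca, Tradacete, Villanueva]\label{theo:RTV}
If $X$ and $Y$ are $L^1$-preduals with the Daugavet property, then $X\pten Y$ has the Daugavet property. So does $L^1[0,1]\iten L^1[0,1]$.
\end{theo}

Mart\'in and Rueda Zoca~\cite{mar-rue} extended the first assertion to spaces with the so-called weak operator Daugavet property. The general question goes back to Werner \cite[Section~6,~(3)]{wer}:

\begin{problem}\label{problem:W}
Suppose that both $X$ and $Y$ have the Daugavet property. Does $X\pten Y$ have it? Does $X\iten Y$ have it?
\end{problem}

The projective part is described in the recent paper \cite[Section~9]{almr} as one of the oldest open questions of the theory. We know of no previous answer to either part.

One ingredient of our approach is related to the work of Rodr\'iguez~\cite{rod} on $\delta\mathcal{S}$-sets. These are the uniformly integrable families of vector-valued functions which, with probability as close to~$1$ as desired, take their values in a common weakly compact set. In \cite[Subsection~2.1]{rod} he considers a sequence of simple functions due to Talagrand~\cite{tal}, each one uniformly distributed over an orthonormal basis of a Euclidean subspace. He shows that these functions escape in probability from every compact set, although they are weakly null. In the proof of Theorem~\ref{theo:Main} we use functions with a similar escape property against the measures which dominate operators on $C(K)$-spaces. The Daugavet property of a tensor product turns out to allow one such escaping function to be placed next to another, again and again, until finite cotype is violated. The general idea that a property of this kind in a tensor product forces local structure on a factor is already present in~\cite{kkw,llr}.

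In Section~\ref{section:main} we answer both parts of Problem~\ref{problem:W} in the negative. Let $\Delta$ be the Cantor set and let $Z$ be \emph{any} infinite-dimensional Banach space. Theorem~\ref{theo:Main} says that:
\begin{itemize}
\item if $Z^*$ has finite cotype, then $X\pten Z$ fails the Daugavet property for some finite-codimensional subspace $X$ of~$C(\Delta)$;
\item if $Z$ has finite cotype, then $Y\iten Z$ fails the Daugavet property for some quotient $Y$ of $L^1$ by a finite-dimensional subspace.
\end{itemize}
Such spaces $X$ and $Y$ always have the Daugavet property. The first statement applies to every renorming of $C[0,1]$, and the second to every renorming of $L^1[0,1]$. For the usual norms of these two spaces, one can take as $X$ the functions of mean zero and as $Y$ the quotient by the constants (Theorem~\ref{theo:MeanZero}). So a change of one dimension in one factor destroys the conclusion of Theorem~\ref{theo:RTV}.

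In Section~\ref{section:further} we choose $X$ and $Y$ independently of~$Z$ (Corollary~\ref{cor:Universal}). We then show that even the weaker properties of being octahedral and of having slices of diameter two can be lost (Theorem~\ref{theo:Octagon}).

\subsection*{Terminology}
All Banach spaces are real, and operators are linear and bounded. We write $B_E$ for the closed unit ball of~$E$. A \emph{contraction} is an operator of norm at most~$1$. We use the isometric identifications $(X\pten Z)^*=\mathcal{L}(X,Z^*)$ and $Y\iten Z\sub\mathcal{L}(Y^*,Z)$, see~\cite{rya}. The space $E^m$ with the maximum norm is denoted by $\ell^\infty_m(E)$.

A Banach space $W$ has \emph{finite cotype} if there are $2\leq p<\infty$ and $C_p>0$ such that, for all $w_1,\dots,w_k\in W$,
$$
 \Big(\sum_{i=1}^k\|w_i\|^p\Big)^{1/p}\leq \frac{C_p}{2^k}\sum_{\pm}\Big\|\sum_{i=1}^k\pm w_i\Big\|.
$$
The \emph{Pettis norm} of a simple function $f$ from a probability space $(\Omega,\mu)$ to~$W$ is
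$$
 \|f\|_P:=\sup_{w^*\in B_{W^*}}\int_\Omega|w^*\circ f|\,d\mu.
$$
By the Hahn-Banach theorem, it can be computed in any subspace containing the range of~$f$.

Let $\lambda$ be the usual product probability on $\Delta:=\{0,1\}^\Nat$ and let $r_n(t):=(-1)^{t_n}$ be the Rademacher functions. For $\sigma\in\{0,1\}^n$, the set of all $t\in\Delta$ extending $\sigma$ is denoted by~$\Delta_\sigma$. We write $D_n$ for the span of the characteristic functions of these $2^n$ sets, with the supremum norm, and $\E_n$ for the conditional expectation onto~$D_n$.

\section{Cotype and the Daugavet property}\label{section:main}

The counterexamples appear in Subsections~\ref{subsection:cotype} and~\ref{subsection:meanzero}. We first introduce the spaces and work out what the Daugavet property of their tensor products would imply. For the following standard results, see \cite{kssw,woj}.

\begin{fact}\label{fact:Basic}
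The spaces $C(\Delta)$ and $L^\infty(\lambda)$ have the Daugavet property. This property passes to finite-codimensional subspaces, and from $E^*$ to~$E$. The $\ell^1$-sum or the $c_0$-sum of a sequence of non-zero spaces has it if and only if every summand does.
\end{fact}

The next result is due to Shvydkoy~\cite{shv}.

\begin{fact}\label{fact:Shvydkoy}
Suppose that $E$ has the Daugavet property and let $\theta>0$.
\begin{enumerate}
\item[(i)] For each norm-one $e\in E$, the set $\{v\in B_E:\|v+e\|>2-\theta\}$ is weakly dense in~$B_E$.
\item[(ii)] For each norm-one $e^*\in E^*$, the set $\{v^*\in B_{E^*}:\|v^*+e^*\|>2-\theta\}$ is weak$^*$ dense in~$B_{E^*}$.
\end{enumerate}
\end{fact}

These sets are also relatively open, by lower semicontinuity of the norm. Hence finite intersections of them are dense.

Given a subspace $N$ of some~$D_n$, we define
$$
 X_N:=\Big\{g\in C(\Delta):\int_\Delta gh\,d\lambda=0\mbox{ for all }h\in N\Big\},
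 \qquad Y_N:=L^1(\lambda)/N.
$$
Both have the Daugavet property by Fact~\ref{fact:Basic}, since $X_N$ and $Y_N^*$ have finite codimension in $C(\Delta)$ and $L^\infty(\lambda)$, respectively.

Let $Z$ be a non-zero Banach space. In order to treat both tensor norms at once, we fix one of the following settings:
\begin{enumerate}
\item[($\pi$)] $U:=C(\Delta)$, \ $V:=X_N$, \ $W:=Z^*$ \ and \ $Z_N:=X_N\pten Z$;
\item[($\epsilon$)] $U:=L^\infty(\lambda)$, \ $V:=Y_N^*$, \ $W:=Z$ \ and \ $Z_N:=Y_N\iten Z$.
\end{enumerate}
Let $F$ be the orthogonal complement of $N$ in $D_n$ for the inner product of $L^2(\lambda)$, and let $J:=\{g\in U:\E_ng=0\}$. In both settings
$$
 V=\{g\in U:\ \E_ng\in F\}=F\oplus J.
$$
We will often use that $J$ is stable under multiplication by elements of~$D_n$.

\begin{lem}\label{lem:OneStep}
Suppose that $Z_N$ has the Daugavet property. Let $A:F\to W$ be a contraction, let $G\sub W$ and $H\sub F$ be finite sets, and let $\delta>0$. Then there is a contraction $T:V\to W$ such that, for every $w\in G$:
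\begin{enumerate}
\item[(i)] $\|w+Tx\|>\|w+Ax\|-\delta$ for all $x\in H$;
\item[(ii)] $\|w+Tg\|>\|w\|+1-\delta$ for some $g\in B_J$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal{B}$ be $B_{Z_N^*}$ with the weak$^*$ topology in setting~($\pi$), and $B_{Z_N}$ with the weak topology in setting~($\epsilon$). Its elements are contractions from $V$ to~$W$, and all the maps $T\mapsto\|w+Tx\|$ are lower semicontinuous on it. So (i) defines an open subset of~$\mathcal{B}$. This subset contains $A\circ\E_n|_V$, which in setting~($\epsilon$) belongs to $Y_N\otimes Z$.

Put $\varphi(h):=\int_\Delta hr_{n+1}\,d\lambda$ for $h\in V$. Since $r_{n+1}\in J$, we have $\|\varphi\|=1$. Moreover,
\begin{equation}\label{eqn:Phi}
 \|\E_nh\|=\|\E_n(h-r_{n+1})\|\leq 2^n\int_\Delta|h-r_{n+1}|\,d\lambda=2^n(1-\varphi(h))
\end{equation}
for all $h\in B_V$. For each $w\in G$ choose a norm-one $\hat w\in W$ with $w=\|w\|\hat w$. The operator $\varphi\otimes\hat w$ is a norm-one element of~$\mathcal{B}$. Given $\theta>0$, Fact~\ref{fact:Shvydkoy} provides $T\in\mathcal{B}$ satisfying~(i) and $\|T+\varphi\otimes\hat w\|>2-\theta$ for all $w\in G$.

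Fix $w\in G$ and take $h\in B_V$ with $\varphi(h)\geq0$ and $\|Th+\varphi(h)\hat w\|>2-\theta$. Then $\varphi(h)>1-\theta$ and $\|Th+\hat w\|>2-2\theta$. A functional norming $Th+\hat w$ exceeds $1-2\theta$ at both $Th$ and~$\hat w$, so $\|w+Th\|\geq(1-2\theta)(\|w\|+1)$. By~\eqref{eqn:Phi}, the function $g:=(h-\E_nh)/(1+2^n\theta)$ lies in $B_J$ and $\|g-h\|\leq2^{n+1}\theta$. Therefore (ii) holds if $\theta$ is small enough.
\end{proof}

\begin{lem}\label{lem:Replacement}
Suppose that $Z_N$ has the Daugavet property. Let $A:F\to W$ be a contraction, $H\sub B_F$ a finite set, $m\in\Nat$ and $\delta>0$. Then there are contractions $T_1,\dots,T_m:V\to W$ such that, for every $x\in H$ and every $I\sub\{1,\dots,m\}$, one can find $g_j\in B_J$ ($j\in I$) with
$$
 \frac1m\Big\|\sum_{j\notin I}T_jx+\sum_{j\in I}T_jg_j\Big\|\geq\|Ax\|-\delta.
$$
\end{lem}
\begin{proof}
We start from $y_0(x,I):=mAx$ and replace the $m$ copies of $Ax$ one by one. Suppose that $y_{j-1}(x,I)$ has been defined for all pairs $(x,I)$. Let $T_j$ be given by Lemma~\ref{lem:OneStep}, where $G$ consists of all the vectors $w(x,I):=y_{j-1}(x,I)-Ax$.

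If $j\notin I$, put $y_j(x,I):=w(x,I)+T_jx$. If $j\in I$, put $y_j(x,I):=w(x,I)+T_jg_j$, where $g_j$ is given by part~(ii) of that lemma for $w(x,I)$. Since $\|Ax\|\leq1$, in either case $\|y_j(x,I)\|\geq\|y_{j-1}(x,I)\|-\delta$. Hence $\|y_m(x,I)\|\geq m\|Ax\|-m\delta$, as required.
\end{proof}

\subsection{Spaces of finite cotype}\label{subsection:cotype}

We need three classical tools. The first one combines a theorem of Maurey with Pietsch's domination theorem, see \cite[Theorem~11.14 and Corollary~2.15]{djt}.

\begin{fact}\label{fact:Maurey}
If $W$ has finite cotype, then there are $2\leq q<\infty$ and $C>0$ with the following property. For every compact Hausdorff space~$K$ and every operator $R:C(K)\to W$ with $\|R\|\leq2$, there is a regular Borel probability $\nu$ on~$K$ such that $\|Rg\|\leq C\|g\|_{L^q(\nu)}$ for all $g\in C(K)$.
\end{fact}

The second one is the Dvoretzky-Rogers theorem \cite[Theorem~2.18]{djt}, in the following form.

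\begin{fact}\label{fact:DR}
If $W$ is infinite-dimensional and $\delta>0$, then there is a function $f$ from a finite probability space to the unit sphere of~$W$ such that $\|f\|_P\leq\delta$.
\end{fact}

Indeed, the identity on $W$ is not absolutely summing, so there are finitely many non-zero $w_i\in W$ with $\sum_i\|w_i\|=1$ and $\sum_i|w^*(w_i)|\leq\delta$ for all $w^*\in B_{W^*}$. Let $f$ take the value $w_i/\|w_i\|$ with probability~$\|w_i\|$.

\begin{rem}\label{rem:Escape}
A small Pettis norm is a quantitative form of the escape used in \cite[Subsection~2.1]{rod}, where the $n$th function has Pettis norm~$2^{-n/2}$. Indeed, given a norm compact set $L\sub W$, there are $w_1^*,\dots,w_k^*\in B_{W^*}$ such that $\max_i|w_i^*|\geq1/2$ on the norm-one elements of~$L$. So $\mu(f^{-1}(L))\leq2k\|f\|_P$ for every simple function $f$ with values in the unit sphere.
\end{rem}

The third tool will produce new functions of small Pettis norm.

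\begin{fact}\label{fact:Ramsey}
For every $s\in\Nat$ there is $M\in\Nat$ with the following property. Given $g^1,\dots,g^M$ in the unit ball of a Hilbert space, there are $d_1,\dots,d_s$, each of the form $(g^a-g^b)/2$ with $a\neq b$, such that $\|\sum_{l=1}^s\pm d_l\|^2\leq2s$ for all choices of signs.
\end{fact}
\begin{proof}
If $M$ is large, Ramsey's theorem gives distinct indices $a_1,\dots,a_{2s}$ such that all the numbers $\langle g^{a_i},g^{a_j}\rangle$ with $i\neq j$ lie in one interval of length~$1/s$. The vectors $d_l:=(g^{a_{2l-1}}-g^{a_{2l}})/2$ satisfy $\|d_l\|\leq1$ and $|\langle d_l,d_{l'}\rangle|\leq1/s$ for $l\neq l'$.
\end{proof}

\begin{defi}\label{defi:System}
Let $k\geq0$ be an integer and $\eta>0$. A $(k,\eta)$-system in~$W$ consists of a finite probability space $(\Omega,\mu)$ and functions $f_1,\dots,f_k:\Omega\to W$ such that:
\begin{enumerate}
\item[(a)] $\|\sum_{i=1}^k\pm f_i(\omega)\|\leq1$ for all $\omega\in\Omega$ and all choices of signs;
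\item[(b)] $\sum_{i=1}^k\|f_i\|_P\leq\eta$;
\item[(c)] $\int_\Omega\|f_i(\cdot)\|\,d\mu\geq1/8-\eta$ for $i=1,\dots,k$.
\end{enumerate}
\end{defi}

Note that (a) forces each $f_i$ to take values in~$B_W$. Let $\cN$ be the countable family of all subspaces of the spaces $D_n$ which are spanned by rational-valued functions.

\begin{theo}\label{theo:Main}
Let $Z$ be an infinite-dimensional Banach space.
\begin{enumerate}
\item[(i)] If $Z^*$ has finite cotype, then $X_N\pten Z$ fails the Daugavet property for some $N\in\cN$.
\item[(ii)] If $Z$ has finite cotype, then $Y_N\iten Z$ fails the Daugavet property for some $N\in\cN$.
\end{enumerate}
\end{theo}
\begin{proof}
We use setting~($\pi$) for~(i) and setting~($\epsilon$) for~(ii). Thus $W$ is infinite-dimensional and has finite cotype. Let $q$ and $C$ be as in Fact~\ref{fact:Maurey}. Assume, towards a contradiction, that $Z_N$ has the Daugavet property for every $N\in\cN$.

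\smallskip
{\em Claim. Let $0<\delta<1$ and $\gamma:=C\delta^{1/q}$. If there is a $(k,\delta)$-system in~$W$, then there is a $(k+1,3\delta+2\gamma)$-system in~$W$.}
\smallskip

The theorem follows from the Claim. Indeed, the empty family is a $(0,\eta)$-system for every $\eta>0$, and $3\delta+2\gamma\to0$ as $\delta\to0$. By induction on~$k$, there are $(k,\eta)$-systems for all $k$ and all $\eta>0$. For $\eta=1/72$, condition~(c) gives $\omega$ with $\sum_{i=1}^k\|f_i(\omega)\|\geq k/9$. By~(a), the cotype inequality and H\"older's inequality, this sum is at most $C_pk^{1-1/p}$. This is impossible for large~$k$.

To prove the Claim, let $f_1,\dots,f_k$ be a $(k,\delta)$-system on $(\Omega,\mu)$. By Fact~\ref{fact:DR}, after passing to a product probability space, there is also $f_0:\Omega\to W$ with values in the unit sphere and $\|f_0\|_P\leq\delta$. Choose $s\in\Nat$ with $C(2/s)^{1/q}\leq\delta$, and let $M$ be given by Fact~\ref{fact:Ramsey}. Put $m:=2^M$. By identifying $\{1,\dots,m\}$ with $\{0,1\}^M$, we find sets $I_1,\dots,I_M\sub\{1,\dots,m\}$ such that $|I_a|=m/2$ and $|I_a\cap I_b|=m/4$ whenever $a\neq b$.

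\smallskip
{\em Step 1: the choice of~$N$.} Let $W_0$ be the finite-dimensional space spanned by the ranges of $f_0,\dots,f_k$. The functionals taking rational values on a fixed basis of $W_0$ are dense in~$W_0^*$. So there are $n\in\Nat$ and such functionals $w^*_\sigma\in B_{W_0^*}$, $\sigma\in\{0,1\}^n$, for which the operator
$$
 \iota:W_0\to D_n,\qquad\iota(w):=\sum_{\sigma\in\{0,1\}^n}w^*_\sigma(w)\chi_{\Delta_\sigma},
$$
satisfies $(1-\delta)\|w\|\leq\|\iota(w)\|\leq\|w\|$ for all $w\in W_0$. Let $F:=\iota(W_0)$. Its orthogonal complement $N$ in $D_n$ belongs to~$\cN$, and $A:=(1-\delta)\iota^{-1}:F\to W$ is a contraction. For $\omega\in\Omega$ define
$$
 x_i(\omega):=\iota(f_i(\omega))\in B_F\quad(0\leq i\leq k),\qquad
 \rho(\omega):=\sum_{i=1}^k|x_i(\omega)|\in D_n.
$$
By (a), (b) and the choice of~$f_0$, the following inequalities hold pointwise on~$\Delta$:
\begin{equation}\label{eqn:Small}
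 0\leq\rho(\omega)\leq1,\qquad\int_\Omega\rho(\omega)\,d\mu(\omega)\leq\delta,\qquad
 \int_\Omega|x_0(\omega)|\,d\mu(\omega)\leq\delta.
\end{equation}

\smallskip
{\em Step 2: escape from the dominating measure.} Apply Lemma~\ref{lem:Replacement} to the set $H:=\{x_i(\omega):0\leq i\leq k,\ \omega\in\Omega\}$, and consider the contraction
$$
 S:\ell^\infty_m(V)\to W,\qquad S(g_1,\dots,g_m):=\frac1m\sum_{j=1}^mT_jg_j.
$$
We identify each $x\in D_n$ with $(x,\dots,x)\in\ell^\infty_m(U)$. For $I\sub\{1,\dots,m\}$, we write $g\chi_I$ for the tuple obtained from $g$ by setting the coordinates outside $I$ equal to zero. Observe that $\|S(g\chi_I)\|\leq\|g\|\,|I|/m$.

As a Banach lattice and as an algebra, $\ell^\infty_m(U)$ is a space~$C(K)$. The projection $(g_j)\mapsto(g_j-\E_ng_j)$ maps it onto $\ell^\infty_m(J)$ and has norm at most~$2$. Fact~\ref{fact:Maurey}, applied to the composition of $S$ with this projection, gives a probability $\nu$ on $K$ such that
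\begin{equation}\label{eqn:Domination}
 \|Sg\|\leq C\|g\|_{L^q(\nu)}\quad\mbox{for all }g\in\ell^\infty_m(J).
\end{equation}
From Jensen's inequality, Fubini's theorem and~\eqref{eqn:Small} we obtain
\begin{equation}\label{eqn:Escape}
 \int_\Omega C\|\rho(\omega)\|_{L^q(\nu)}\,d\mu(\omega)
 \leq C\Big(\int_K\int_\Omega\rho(\omega)\,d\mu(\omega)\,d\nu\Big)^{1/q}\leq\gamma.
\end{equation}
The same estimate holds for $|x_0|$ in place of~$\rho$. So we can fix $\omega_0\in\Omega$ such that $x:=x_0(\omega_0)$ satisfies
\begin{equation}\label{eqn:GoodValue}
 C\|x\|_{L^q(\nu)}\leq\gamma.
\end{equation}
The operators $T_j$ serve all the elements of $H$ at once, so it does no harm that $x$ is chosen after~$\nu$.

\smallskip
{\em Step 3: a separated family.} We have $\|Ax\|=1-\delta$. By Lemma~\ref{lem:Replacement}, for each $a\in\{1,\dots,M\}$ there is $g^a=g^a\chi_{I_a}$ in the unit ball of $\ell^\infty_m(J)$ such that $v^a:=x\chi_{I_a^c}+g^a$ satisfies $\|Sv^a\|\geq1-2\delta$. Let us check that
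\begin{equation}\label{eqn:Separated}
 \|Sg^a-Sg^b\|\geq\frac14-4\delta-\gamma\quad\mbox{whenever }a\neq b.
\end{equation}
Take $w^*\in B_{W^*}$ with $w^*(Sv^a)\geq1-2\delta$. Since $\|S(x\chi_{I_a^c})\|\leq1/2$, we have $w^*(Sg^a)\geq1/2-2\delta$. Put $h:=g^b\chi_{I_a^c}$ and write
$$
 g^b=g^b\chi_{I_a\cap I_b}+(1-|x|)h+|x|h.
$$
All three terms belong to $\ell^\infty_m(J)$. The image of the first one under $S$ has norm at most~$1/4$. For the second one, note that $v^a+(1-|x|)h$ lies in the unit ball of $\ell^\infty_m(V)$, whence
$$
 w^*\big(S((1-|x|)h)\big)\leq1-w^*(Sv^a)\leq2\delta.
$$
For the third one, \eqref{eqn:Domination} and \eqref{eqn:GoodValue} give $\|S(|x|h)\|\leq\gamma$. Thus $w^*(Sg^b)\leq1/4+2\delta+\gamma$, and \eqref{eqn:Separated} follows.

Now apply Fact~\ref{fact:Ramsey} to $g^1,\dots,g^M$ in $L^2(\nu)$. We get $d_1,\dots,d_s$ in the unit ball of $\ell^\infty_m(J)$ such that
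\begin{equation}\label{eqn:Large}
 \|Sd_l\|\geq\frac18-2\delta-\frac\gamma2\quad\mbox{for }l=1,\dots,s,
\end{equation}
and such that every average $d=\frac1s\sum_{l=1}^s\pm d_l$ satisfies $\int_Kd^2\,d\nu\leq2/s$. As $|d|\leq1$ and $q\geq2$, this yields
\begin{equation}\label{eqn:Averages}
 C\|d\|_{L^q(\nu)}\leq C(2/s)^{1/q}\leq\delta.
\end{equation}

\smallskip
{\em Step 4: the new system.} Equip $\Omega\times\{1,\dots,s\}$ with the product of $\mu$ and the uniform probability, and define
$$
 f_i'(\omega,l):=S(x_i(\omega))\quad(1\leq i\leq k),\qquad
 f'_{k+1}(\omega,l):=S\big((1-\rho(\omega))d_l\big).
$$
Condition~(a) holds because $\sum_{i=1}^k\pm x_i(\omega)\pm(1-\rho(\omega))d_l$ lies in the unit ball of~$\ell^\infty_m(V)$.

Since $S\circ\iota$ is a contraction, $\|f'_i\|_P\leq\|f_i\|_P$ for $1\leq i\leq k$. Given $w^*\in B_{W^*}$ and $\omega\in\Omega$, for a suitable average $d$ as above we have
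$$
 \frac1s\sum_{l=1}^s\big|w^*(f'_{k+1}(\omega,l))\big|=w^*\big(S((1-\rho(\omega))d)\big)\leq\delta,
$$
by \eqref{eqn:Domination} and~\eqref{eqn:Averages}. So $\|f'_{k+1}\|_P\leq\delta$ and $\sum_{i=1}^{k+1}\|f_i'\|_P\leq2\delta$, which gives~(b).

Finally, for $1\leq i\leq k$, the case $I=\emptyset$ of Lemma~\ref{lem:Replacement} shows that
$$
 \|f_i'(\omega,l)\|\geq\|Ax_i(\omega)\|-\delta\geq\|f_i(\omega)\|-2\delta.
$$
Hence the integral of $\|f'_i(\cdot)\|$ is at least $1/8-3\delta$. By~\eqref{eqn:Domination} we also have
$$
 \|f'_{k+1}(\omega,l)\|\geq\|Sd_l\|-C\|\rho(\omega)\|_{L^q(\nu)}.
$$
In view of \eqref{eqn:Escape} and~\eqref{eqn:Large}, the integral of $\|f'_{k+1}(\cdot)\|$ is at least $1/8-2\delta-3\gamma/2$. This gives~(c), and completes the proof of the Claim and of the theorem.
\end{proof}

\subsection{The functions of mean zero}\label{subsection:meanzero}

The previous proof does not single out a subspace~$N$. When $W$ is an $L^1$-space, the constants suffice.

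\begin{theo}\label{theo:MeanZero}
Let $X:=\{g\in C(\Delta):\int_\Delta g\,d\lambda=0\}$ and $Y:=L^1(\lambda)/\R\mathbf{1}$. Let $Z$ be a Banach space of dimension at least~$3$.
\begin{enumerate}
\item[(i)] If $Z^*$ is isometric to an $L^1$-space, then $X\pten Z$ fails the Daugavet property.
\item[(ii)] If $Z$ is isometric to an $L^1$-space, then $Y\iten Z$ fails the Daugavet property.
\end{enumerate}
In particular, $X\pten C[0,1]$ and $Y\iten L^1[0,1]$ fail the Daugavet property.
\end{theo}
\begin{proof}
Here $N=\R\mathbf{1}$ and $W=L^1(\nu)$ for some measure~$\nu$. We take $n=2$, so that $F$ is spanned by $e_1:=r_1$, $e_2:=r_2$ and $e_3:=r_1r_2$. Up to a common sign, $(e_1,e_2,e_3)$ takes every value in $\{-1,1\}^3$. So these functions are isometrically equivalent to the usual basis of~$\ell^1_3$, and there is a linear isometry $A:F\to W$.

Suppose that $Z_N$ has the Daugavet property and let $\delta:=1/40$. Lemma~\ref{lem:OneStep}, with $G=\{0\}$, gives a contraction $T:V\to W$ and $g\in B_J$ such that
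$$
 \|Tg\|\geq1-\delta\qquad\mbox{and}\qquad\Big\|T\Big(\frac{e_i\pm e_j}{2}\Big)\Big\|\geq1-\delta\quad\mbox{for all }i<j.
$$
Recall that $2\max\{|\alpha|,|\beta|\}=|\alpha+\beta|+|\alpha-\beta|$ for $\alpha,\beta\in\R$. It follows that $\int\max\{|Te_i|,|Te_j|\}\,d\nu\geq2-2\delta$, and so
\begin{equation}\label{eqn:Disjoint}
 \int\min\{|Te_i|,|Te_j|\}\,d\nu\leq2\delta\quad\mbox{for all }i<j.
\end{equation}

Fix $\sigma\in\{0,1\}^2$ and put $h:=g\chi_{\Delta_\sigma}\in B_J$. For $i<j$, one of the two functions $(e_i\pm e_j)/2$ vanishes on~$\Delta_\sigma$. Call it~$x_{ij}$. Then $\|x_{ij}\pm h\|\leq1$, hence $\int\max\{|Tx_{ij}|,|Th|\}\,d\nu\leq1$ and therefore
\begin{equation}\label{eqn:Support}
 \int(|Th|-|Tx_{ij}|)^+\,d\nu\leq1-\|Tx_{ij}\|\leq\delta.
\end{equation}
At each point, the least of the three numbers $|Tx_{ij}|$ is at most the median of $|Te_1|$, $|Te_2|$ and $|Te_3|$. Consequently,
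$$
 |Th|\leq\sum_{i<j}\min\{|Te_i|,|Te_j|\}+\sum_{i<j}(|Th|-|Tx_{ij}|)^+.
$$
By \eqref{eqn:Disjoint} and \eqref{eqn:Support}, $\|Th\|\leq9\delta$. Summing over the four values of $\sigma$ we get $\|Tg\|\leq36\delta<1-\delta$, a contradiction.
\end{proof}

\section{Further results}\label{section:further}

Since $\cN$ is countable, the spaces of Theorem~\ref{theo:Main} can be assembled into two separable ones.

\begin{cor}\label{cor:Universal}
There are separable Banach spaces $X$ and $Y$ with the Daugavet property such that, for every infinite-dimensional Banach space~$Z$:
\begin{enumerate}
\item[(i)] $X\pten Z$ fails the Daugavet property whenever $Z^*$ has finite cotype;
\item[(ii)] $Y\iten Z$ fails the Daugavet property whenever $Z$ has finite cotype.
\end{enumerate}
\end{cor}
\begin{proof}
Let $X$ be the $\ell^1$-sum of $(X_N)_{N\in\cN}$ and let $Y$ be the $c_0$-sum of $(Y_N)_{N\in\cN}$. Then $X\pten Z$ is isometric to the $\ell^1$-sum of the spaces $X_N\pten Z$, and $Y\iten Z$ is isometric to the $c_0$-sum of the spaces $Y_N\iten Z$. Now apply Fact~\ref{fact:Basic} and Theorem~\ref{theo:Main}.
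\end{proof}

\begin{rem}
The cotype assumptions cannot be omitted, as $Z=L^1[0,1]$ in~(i) and $Z=C[0,1]$ in~(ii) show. Nor can the assumption on the dimension: if $X$ and $Y$ have the Daugavet property, then so do $X\pten\ell^1_n$ and $Y\iten\ell^\infty_n$, by Fact~\ref{fact:Basic}. Since $\ell^1_2$ and $\ell^\infty_2$ are isometric, the number~$3$ in Theorem~\ref{theo:MeanZero} is optimal.
\end{rem}

If $E$ has the Daugavet property, then all slices of $B_E$ have diameter two and $E$ is \emph{octahedral}, see~\cite{kssw}. The latter means that for every finite-dimensional $E_0\sub E$ and every $\theta>0$ there is a norm-one $v\in E$ with $\|e+v\|\geq(1-\theta)(\|e\|+1)$ for all $e\in E_0$. An octahedral norm is nowhere Fr\'echet differentiable. Our last theorem shows that these consequences can also be lost.

\begin{theo}\label{theo:Octagon}
There is a two-dimensional subspace $N\sub D_2$ such that:
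\begin{enumerate}
\item[(i)] the norm of $X_N\pten X_N$ is Fr\'echet differentiable at some point, so this space is not octahedral;
\item[(ii)] the unit ball of $Y_N\iten Y_N$ has a strongly exposed point, so it has slices of arbitrarily small diameter.
\end{enumerate}
\end{theo}
\begin{proof}
Enumerate the sets $\Delta_\sigma$, $\sigma\in\{0,1\}^2$, as $Q_0,\dots,Q_3$. For $k=0,\dots,3$ put $p_k:=(\cos(k\pi/4),\sin(k\pi/4))\in\R^2$. We identify $x\in\R^2$ with the function $\sum_{k=0}^3\langle x,p_k\rangle\chi_{Q_k}$, where $\langle\cdot,\cdot\rangle$ is the usual inner product of~$\R^2$. In this way $\R^2$ becomes a subspace $F\sub D_2$ whose unit ball is a regular octagon. Let $N$ be its orthogonal complement, and let $V$ be either $X_N$ or~$Y_N^*$. We have a topological direct sum
\begin{equation}\label{eqn:Decomposition}
 V=F\oplus J_0\oplus J_1\oplus J_2\oplus J_3,
\end{equation}
where $J_l$ consists of the elements of $J$ vanishing outside~$Q_l$.

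Let $R$ be $1/\cos(\pi/8)$ times the reflection of $\R^2$ which sends the polar angle $\alpha$ to $\pi/8-\alpha$, and put $v_k:=Rp_k$. The vertices of $B_F$ are $\pm v_0,\dots,\pm v_3$. The bilinear form
$$
 b_0(g,h):=\langle\E_2g,R^{-1}\E_2h\rangle\qquad(g,h\in V)
$$
is symmetric, and $b_0(x,v_k)=\langle x,p_k\rangle$ for $x\in F$. Hence $\|b_0\|=1$, and $b_0$ takes the value~$1$ at the tensor
$$
 u:=\frac18\sum_{k=0}^3(p_k\otimes v_k+v_k\otimes p_k).
$$

{\em Claim. If $(b_j)$ is a sequence of bilinear forms on $V\times V$ with $\|b_j\|\leq1$ and $b_j(u)\to1$, then $\|b_j-b_0\|\to0$.}

As a function, $p_k$ has modulus $1$ only on~$Q_k$. The value of $v_k$ on $Q_l$ is $\cos(\pi/8-(k+l)\pi/4)/\cos(\pi/8)$, which has modulus $1$ exactly when $k+l\equiv0$ or $1\pmod4$. All the other values of these functions have modulus at most $1-c$, where $c:=1-1/\sqrt2$. For $x\in F$, let $V_x$ be the space of all $g\in V$ vanishing on $\{|x|=1\}$.

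If $g\in V_{p_k}$ and $h\in V_{v_k}$ have norm at most~$1$, then $p_k\pm cg$ and $v_k\pm ch$ belong to~$B_V$. So every bilinear form $b$ with $\|b\|\leq1$ satisfies
\begin{equation}\label{eqn:Slack}
 c\,|b(g,v_k)|\leq1-b(p_k,v_k),\qquad c^2|b(g,h)|\leq1-b(p_k,v_k).
\end{equation}
For the second inequality, average $b(p_k+cg,v_k+ch)$ and $b(p_k-cg,v_k-ch)$, and then replace $h$ by~$-h$. We have $b_j(p_k,v_k)\to1=b_0(p_k,v_k)$ for each~$k$. Thus \eqref{eqn:Slack}, applied to $b_j$ and to~$b_0$, shows that $b_j-b_0$ tends to zero in norm on
$$
 (\R p_k+V_{p_k})\times\R v_k\qquad\mbox{and on}\qquad V_{p_k}\times V_{v_k}.
$$

The space $\R p_k+V_{p_k}$ contains $F$ and every $J_l$ with $l\neq k$, and any two of the vectors $v_k$ span~$F$. Therefore $b_j-b_0$ tends to zero in norm on $F\times F$ and on each $J_l\times F$. By symmetry, the same holds on each $F\times J_l$. Finally, given $l$ and $l'$, there are two values of $k$ for which $|v_k|<1$ on~$Q_{l'}$, and one of them differs from~$l$. For this $k$ we have $J_l\times J_{l'}\sub V_{p_k}\times V_{v_k}$. The Claim now follows from~\eqref{eqn:Decomposition}.

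For $V=X_N$, the Claim says that $u$ strongly exposes $b_0$ in the unit ball of $(X_N\pten X_N)^*$. By \v{S}mulyan's lemma \cite[Theorem~I.1.4]{dgz}, the norm is Fr\'echet differentiable at~$u$. For $V=Y_N^*$, the space $Y_N\iten Y_N$ is isometrically a space of bilinear forms on $V\times V$, and it contains~$b_0$. By the Claim, the functional $b\mapsto b(u)$ strongly exposes $b_0$ in its unit ball.
\end{proof}

\begin{rem}
The weak operator Daugavet property implies the Daugavet property and is stable under projective tensor products, see~\cite{mar-rue}. Hence the space $X_N$ of Theorem~\ref{theo:Octagon} has the Daugavet property but not the weak operator Daugavet property.
\end{rem}

\end{document}
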